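# Setwise intersecting families of permutations: a proof of Ellis's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of permutations of $\{1,\dots,n\}$ is *$t$-set-intersecting* if any two of its members map some $t$-set to the same set. We prove, for all $n$ and $t$, that such a family has at most $t!(n-t)!$ members. We also prove that the extremal families are the cosets of stabilizers of $t$-sets, apart from the known exceptions in $S_4$ and $S_5$. This proves a 2011 conjecture of Ellis in full.

## 1. Introduction

A family $\mathcal A\subseteq S_n$ is *$t$-set-intersecting* if for all $\sigma,\tau\in\mathcal A$ there is a $t$-set $X\subseteq[n]$ with $\sigma(X)=\tau(X)$. Taking complements shows that $t$ and $n-t$ define the same condition.

**Theorem 1.** *Let $1\le t\le n$, and let $\mathcal A\subseteq S_n$ be $t$-set-intersecting. Then*
$$|\mathcal A|\le t!\,(n-t)!.$$
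*Unless $(n,t)\in\{(4,2),(5,2),(5,3)\}$, equality holds only if $\mathcal A=\{\sigma:\sigma(X)=Y\}$ for some $t$-sets $X,Y$.*

This is Conjecture 1 of Ellis [4]. The exceptions are necessary, as the normal Klein four-group in $S_4$ and the subgroup $A_4\le S_5$ show.

**Previous results.**

- For $t=1$, the bound is due to Frankl and Deza [8]. The equality case is due to Cameron and Ku [3] and to Larose and Malvenuto [10].
- Ellis [4] proved the theorem for $n$ sufficiently large in terms of $t$. After a correction by Filmus [7], his equality argument uses a theorem of Ellis, Filmus and Friedgut [5].
- The bound was then established for $t=2$ by Meagher and Razafimahatratra [12], for $t=3$ by Behajaina, Maleki, Rasoamanana and Razafimahatratra [1], and for $t=4,5$ by Behajaina, Maleki and Razafimahatratra [2].

To my knowledge, no earlier result allows $t$ proportional to $n$.

The related problem of permutations agreeing on $t$ *points* was solved for fixed $t$ and large $n$ by Ellis, Friedgut and Pilpel [6]. Keller, Kupavskii, Lifshitz and Sheinfeld [9] solved it for all $t$ and all $n>n_0$. These results do not apply here, since two members of a $t$-set-intersecting family need not agree at any point.

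**Method.** As in [4, 6], we use the Delsarte–Hoffman bound with weights on conjugacy classes. The new starting point is the explicit weighting
$$W_0=\sum_{k=0}^{t-1}\left(\binom n{k+1}-\binom nk\right)h_k\,p_{n-k}.$$
Its $k$-th term represents an $(n-k)$-cycle together with a uniform permutation of the other $k$ points. All its eigenvalues can be computed exactly, and those that are too negative can be repaired. We use one repair for $n\ge 3t+1$ and another for $2t\le n\le 3t$. The equality case follows from an entropy inequality and an extremal property of triangle-free graphs.

**Notation.** The case $t=n$ is trivial, so we assume $1\le t\le n/2$. Put
$$B_k=\binom nk,\qquad b_k=\binom{n-1}k,\qquad f_k=B_k-B_{k-1}=b_k-b_{k-2},\qquad N=B_t .$$
Thus $B_k=b_k+b_{k-1}$, $\ b_0\le\dots\le b_t$, and $f_1+\dots+f_t=N-1$.

Let $\chi^\lambda$ be the irreducible character indexed by $\lambda\vdash n$, let $d_\lambda$ be its degree, and let $\lambda'$ be the transpose of $\lambda$. The hook formula gives
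$$d_{(n-k,k)}=f_k,\qquad d_{(n-k,1^k)}=b_k,\qquad D_a:=d_{(a,2,1^{n-a-2})}=B_a\frac{(a-1)(n-a-1)}{n-1}.$$
For $k\le n/2$, the character $\xi_k=\sum_{s\le k}\chi^{(n-s,s)}$ counts fixed $k$-sets. We write $\eta_a=(a,1^{n-a})$.

Symmetric functions are written as in [11]. In particular, $\langle p_\mu,s_\lambda\rangle=\chi^\lambda(\mu)$. We use the branching, Jacobi–Trudi and Murnaghan–Nakayama rules freely.

## 2. Certificates

A partition is *$t$-free* if no subcollection of its parts has sum $t$. A symmetric function of degree $n$ is *$t$-free* if it is a real linear combination of the $p_\mu$ with $\mu$ $t$-free. For such a function $W$, put $w_\lambda=\langle W,s_\lambda\rangle$.

A *certificate* is a $t$-free $W$ such that
$$w_{(n)}=N-1,\qquad w_\lambda\ge-d_\lambda\quad\text{for all }\lambda\vdash n.$$
Call $\lambda$ *slack* if $w_\lambda>-d_\lambda$. A certificate is *strict* if every partition with at least three rows is slack, with two permitted exceptions: $\eta_{t-1}$ when $t\ge3$, and $\eta_t$ when $t\ge3$ and $n=3t-1$.

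For nonempty $\mathcal A\subseteq S_n$ define
$$\varphi_\lambda=\frac1{|\mathcal A|^2}\sum_{\sigma,\tau\in\mathcal A}\chi^\lambda(\sigma^{-1}\tau),\qquad \Phi=\sum_\lambda\varphi_\lambda\chi^\lambda .$$
The number $\varphi_\lambda$ is the squared Hilbert–Schmidt norm of the average over $\mathcal A$ of a unitary representation affording $\chi^\lambda$. So $\varphi_\lambda\ge0$ and $\varphi_{(n)}=1$. By column orthogonality, the value of $\Phi$ on a conjugacy class $C$ is
$$\Phi(C)=\frac{n!}{|C|\,|\mathcal A|^2}\,\#\{(\sigma,\tau)\in\mathcal A^2:\sigma^{-1}\tau\in C\}.\tag{1}$$

**Proposition 2.** *Let $\mathcal A$ be $t$-set-intersecting and let $W$ be a certificate. Then $|\mathcal A|\le n!/N$. If equality holds, then $\varphi_\lambda=0$ for every slack $\lambda\neq(n)$. If moreover $W$ is strict, then $\Phi=\xi_t$.*

*Proof.* By (1), $\Phi$ vanishes on $t$-free classes. Hence
$$\sum_\lambda\varphi_\lambda\langle V,s_\lambda\rangle=0\quad\text{for every $t$-free }V.\tag{2}$$
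It follows that
$$\frac{n!}{|\mathcal A|}=\Phi(1)=\sum_\lambda\varphi_\lambda(d_\lambda+w_\lambda)\ge N,$$
which proves the first two assertions.

Suppose that equality holds and $W$ is strict. For $t\ge3$, we first eliminate the two permitted hooks. If $\nu$ is $t$-free, then so is the monomial function $m_\nu$, because its expansion involves only those $p_\mu$ for which $\mu$ coarsens $\nu$.

The number $\langle m_\nu,s_\lambda\rangle$ is the coefficient of $h_\nu$ in $s_\lambda$. Let $\nu$ have three parts. By Jacobi–Trudi, this coefficient is $0$ if $\lambda$ has at most two rows. For $\lambda=\eta_a$, it is $(-1)^{n-a}$ times the number of distinct orderings of $\nu$ whose first part is at least $a$.

So (2) with $\nu=(n-2,1,1)$ gives $\varphi_{\eta_{t-1}}=\varphi_{\eta_t}$. If $n\ne3t-1$, then $\eta_t$ is slack and both vanish. If $n=3t-1$, then $\nu=(t+1,t-1,t-1)$ gives $3\varphi_{\eta_{t-1}}=\varphi_{\eta_t}$, and again both vanish.

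Thus $\Phi=\sum_{k\le n/2}c_k\xi_k$ for some numbers $c_k$. Evaluating at an $n$-cycle gives $c_0=0$. Evaluating at cycle type $(n-k,k)$ gives $c_k=0$ for $k\ne t$. Finally, $c_t=\varphi_{(n)}=1$. ∎

## 3. The equality case

**Proposition 3.** *If $\Phi=\xi_t$, then $\mathcal A$ is a coset of the stabilizer of a $t$-set.*

*Proof.* By (1), $|\mathcal A|=n!/N$. For $\sigma\in\mathcal A$, let $G_\sigma$ be the graph on $[n]$ in which $uv$ is an edge when $\sigma\cdot(u\,v)\notin\mathcal A$. Expectations below are over uniform $\sigma\in\mathcal A$.

By (1) and double counting, the mean number of non-edges is $\binom t2+\binom{n-t}2$. So the number of edges satisfies
$$\mathbb E\,e(G_\sigma)=t(n-t).\tag{3}$$

*Step 1: the graphs are triangle-free.* Let $T$ be a $3$-set. The element $\sum_{\pi\in S_T}\operatorname{sgn}(\pi)\pi$ vanishes in every irreducible representation with at most two rows. The element $\sum_{\sigma\in\mathcal A}\sigma$ vanishes in all the others. Their product is therefore zero, which means that
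$$\text{each coset }\sigma S_T\text{ contains equally many even and odd members of }\mathcal A.\tag{4}$$
In particular, every $G_\sigma$ is triangle-free.

*Step 2: an entropy inequality.* We expose values in random order, as in Radhakrishnan's proof of Brégman's theorem [13].

Fix an ordering $v_1,\dots,v_n$ of $[n]$. Let $\mathcal A_k(\sigma)$ consist of the members of $\mathcal A$ agreeing with $\sigma$ on $v_{k+1},\dots,v_n$. Let $a_k(\sigma)$ count the $j\le k$ with $\sigma\cdot(v_j\,v_k)\in\mathcal A$, where $(v_k\,v_k)$ is the identity.

The map $(\tau,j)\mapsto\tau\cdot(v_j\,v_k)$ is injective on $\mathcal A_{k-1}(\sigma)\times[k]$, because the image sends $v_j$ to $\sigma(v_k)$. So the mean of $a_k$ on $\mathcal A_{k-1}(\sigma)$ is at most $|\mathcal A_k(\sigma)|/|\mathcal A_{k-1}(\sigma)|$. Jensen's inequality and telescoping give
$$\log|\mathcal A|\ge\mathbb E\sum_k\log a_k(\sigma).$$

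Now average over orderings. For a vertex of degree $d$ in $G_\sigma$, the corresponding $a_k$ is uniform on $\{1,\dots,n-d\}$. Put
$$\psi(m)=\frac{\log m!}{m},\qquad \kappa(d)=\frac{\psi(n)-\psi(n-d)}d .$$
We obtain
$$\log N\le\mathbb E\sum_v\bigl(\psi(n)-\psi(n-\deg v)\bigr)=\mathbb E\sum_{uv\in G_\sigma}\bigl(\kappa(\deg u)+\kappa(\deg v)\bigr).\tag{5}$$

*Step 3: the graphs are complete bipartite.* The increments
$$\psi(m+1)-\psi(m)=\frac1{m(m+1)}\sum_{i=1}^m i\log(1+1/i)$$
strictly decrease, so $\kappa$ strictly increases.

Put $r_m=m(n-m)$. Let $L$ be the piecewise linear function with $L(r_m)=\log B_m$ for $0\le m\le\lfloor n/2\rfloor$. Its successive slopes are
$$\frac1z\log\frac{n+1+z}{n+1-z},\qquad z=n-1,n-3,\dots,$$
and these strictly decrease. So $L$ is concave, and
$$\kappa(m)+\kappa(n-m)=L(r_m)/r_m$$
strictly decreases for $1\le m\le n/2$.

Let $G$ be triangle-free with maximum degree $\Delta\ge1$, and put $m=\min(n-\Delta,\lfloor n/2\rfloor)$. Every edge meets the complement of a largest neighbourhood, so $e(G)\le\Delta(n-\Delta)\le r_m$.

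For an edge $uv$ with $\deg u\ge\deg v$, put $m'=\min(n-\deg u,\lfloor n/2\rfloor)\ge m$. Since $\deg u+\deg v\le n$, we have $\deg u\le n-m'$ and $\deg v\le m'$. Hence
$$\sum_{uv\in G}\bigl(\kappa(\deg u)+\kappa(\deg v)\bigr)\le e(G)\frac{L(r_m)}{r_m}\le L(e(G)).\tag{6}$$
The outer inequality also holds for the empty graph.

By (3), (5), (6) and concavity,
$$\log N\le\mathbb E\,L(e(G_\sigma))\le L(r_t)=\log N.$$
Since $r_t$ is a corner or an endpoint of $L$, every $G_\sigma$ has exactly $r_t$ edges. Equality in (6) then forces $m=t$, and forces the ends of every edge to have degrees $t$ and $n-t$. Thus $\Delta=n-t$ and $e(G_\sigma)=\Delta(n-\Delta)$. This forces $G_\sigma\cong K_{t,n-t}$.

*Step 4: the bipartition is preserved.* Let $G_\sigma$ have parts $X,Y$. Take distinct $u,v$ in the same part, say $X$, and put $\tau=\sigma\cdot(u\,v)\in\mathcal A$. Let $z$ be a third point.

By (4), the set $\mathcal A\cap\sigma S_{\{u,v,z\}}$ is the whole coset if $z\in X$, and is $\{\sigma,\tau\}$ if $z\in Y$. So $u$ has neighbourhood $Y$ in $G_\tau$, whence $G_\tau=G_\sigma$. Iterating gives $\sigma(S_X\times S_Y)\subseteq\mathcal A$, and the two sides have equal size. ∎

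It remains to construct certificates.

## 4. A bound on character degrees

Call $\lambda$ *generic* if its diagram contains $(3,2,1)$. Every other partition is a hook, has two rows, or has two columns. The *level* of $\lambda$ is $\ell(\lambda)=n-\max(\lambda_1,\lambda_1')$.

**Lemma 4.** *If $\lambda\vdash n$ is generic, $k\le\ell(\lambda)$ and $2k+2\le n$, then $d_\lambda\ge B_k$. The only exceptions are $(3,3,2)$ and $(3,3,3)$ with $k=3$, and $(4,4,4)$ and $(3^4)$ with $k\in\{4,5\}$.*

*Proof.* We work up to transposition. Call a partition *special* if it is $(a,a,1)$ with $a\ge3$, which has degree $\binom{2a+1}{a-1}$, or if it appears in this table.

| $\lambda$ | 321 | 422 | 332 | 522 | 333 | 433 | 444 | 555 |
|---|---|---|---|---|---|---|---|---|
| $d_\lambda$ | 16 | 56 | 42 | 120 | 42 | 210 | 462 | 6006 |

For special partitions, the lemma is read off from these degrees. For every other generic partition we prove, by induction on $n$, that $d_\lambda\ge B_k$ for *all* $k\le\ell(\lambda)$. We first check this directly for four kinds of partition.

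(i) The partition $(a,2,1)$ with $a\ge4$ has level $3$ and degree $n(n-2)(n-4)/3\ge B_3$.

(ii) The rectangles $(6^3)$ and $(4^4)$ have degrees $87516$ and $24024$, which exceed $B_{\lfloor n/2\rfloor}$. For $a,b\ge3$, adding a column to $(a^b)$ multiplies its degree by $\prod_{i=1}^b\frac{ab+i}{a+i}\ge2^b$. The largest binomial coefficient grows by a factor of at most $2^b$. This covers all non-special generic rectangles.

(iii) Adding a cell to $(a,a,1)$ gives $(a+1,a,1)$, $(a,a,2)$ or $(a,a,1,1)$. Their degrees, divided by $B_{n/2}$, are
$$\frac{2a}{a+3},\qquad\frac{a(a-1)}{2(a+2)},\qquad\frac{a(a+1)^2}{2(a+2)(a+3)}.$$
Each ratio is at least $1$ unless the partition is special.

(iv) The other non-special partitions obtained by adding a cell to a special one are listed below. Each satisfies the claim.

| $\lambda$ | 432 | 4221 | 622 | 532 | 5221 | 533 | 443 | 4331 | 544 | 4441 | 655 | 5551 |
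|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $d_\lambda$ | 168 | 216 | 225 | 450 | 525 | 660 | 462 | 1188 | 2574 | 3432 | 36036 | 60060 |

Any remaining $\lambda$ has at least two corners outside $(3,2,1)$. Removing any such corner gives a non-special generic partition. Assume $\lambda_1\ge\lambda'_1$.

If $\lambda_1\le n/2$, the resulting partitions have level at least $\lfloor(n-1)/2\rfloor$. Branching gives $d_\lambda\ge2\max_jb_j\ge B_k$.

If $\lambda_1>n/2$, one such corner ends the first row, and removing it preserves the level. Removing another lowers the level by at most one. Branching gives $d_\lambda\ge b_k+b_{k-1}=B_k$. ∎

## 5. A family of $t$-free functions

We use Frobenius notation. Thus $(i\,|\,j)=(i+1,1^j)$, and $(i,i'\,|\,j,j')$ has two diagonal cells, with arms $i>i'$ and legs $j>j'$.

Represent $\lambda$ by beads at the positions $\lambda_r-r$, $r\ge1$. The Murnaghan–Nakayama rule says that multiplication by $p_m$ moves one bead up $m$ steps to an empty position, in all possible ways. Each bead jumped contributes a factor $-1$.

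Let $g$ be real, and let $(x_{ij})_{i,j\ge0}$ be a real array of the following form:

- the entries with $i+j\le t-2$ are arbitrary;
- the entries with $i+j=t$ have a common value $y$, where $y=0$ if $n\le2t+1$;
- all other entries vanish.

The *size* of the entry $x_{ij}$ is $i+j+1$. Define
$$W=g\,p_n+\sum_{i,j}(-1)^jx_{ij}\,s_{(i|j)}\,p_{n-i-j-1}.\tag{7}$$
This function is $t$-free. Indeed, the terms with $i+j=t$ sum to $y\,p_{t+1}p_{n-t-1}$, and all other terms involve a part larger than $n-t$.

Let $R_i=\sum_jx_{ij}$ and $C_j=\sum_ix_{ij}$. The bead rule gives
$$w_{(i|j)}=(-1)^j(g+C_j-R_i),\tag{8}$$
$$w_{(i,i'|j,j')}=(-1)^{j+j'}(x_{ij}+x_{i'j'}-x_{ij'}-x_{i'j}),\tag{9}$$
and $w_\lambda=0$ for all other $\lambda\vdash n$.

If $y=0$ or $n\ge2t+3$, every nonzero entry has size less than $n/2$. Then, for $2\le s\le n/2$,
$$w_{(n-s,s)}=x_{s-2,1}-x_{s-2,0},\qquad w_{(n-s,s)'}=(-1)^{n-1}(x_{0,s-2}-x_{1,s-2}).\tag{10}$$

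The function $W_0$ of the introduction has $g=f_1$ and $x_{i0}=f_{i+2}$ for $i\le t-2$, with all other entries zero.

## 6. The range $n\ge3t+1$

**Proposition 5.** *If $n\ge3t+1$, there is a strict certificate.*

*Proof.* Following an idea from [4, 6], we average classes of opposite sign that have the same short cycles. For $0\le k<t$, put $M=n-k$, $m=\lfloor M/2\rfloor$ and $m'=\lceil M/2\rceil$. Then $m,m'>t$, so
$$Q_k=\tfrac12h_k\,(p_M+p_mp_{m'}),\qquad W=\sum_{k=0}^{t-1}f_{k+1}Q_k$$
are $t$-free.

*Level at most $t$.* If $\lambda_1\ge n-t$, Jacobi–Trudi shows that $\chi^\lambda$ depends only on the cycles of length at most $t$. So $W$ and $W_0$ have the same coefficient at $\lambda$. Since splitting a cycle changes the sign, we also have $w_{\lambda'}=0$.

By (8) and (9), the nonzero coefficients at these $\lambda$ are
$$w_{(n)}=N-1,\qquad w_{(n-s-j,s,1^j)}=(-1)^{j+1}f_s\quad(s\ge1,\ s+j\le t).$$
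For $j=0$, this equals $-d_\lambda$. For $j\ge1$ we have $d_\lambda>f_s$: when $s=1$ the degree is $b_{j+1}>b_1$, and when $s\ge2$ we apply Lemma 4. No exception in that lemma has $n\ge3k+1$.

*A uniform bound.* We claim that $|\langle Q_k,s_\lambda\rangle|\le1$ for all $\lambda$. The coefficient vanishes unless the bead sets of $(k)$ and $\lambda$ differ in one or two beads.

If they differ in two beads, $p_M$ contributes nothing and $p_mp_{m'}$ contributes at most two terms $\pm1$. If they differ by one move $z\to z+M$, then $p_M$ contributes a sign $\varepsilon$. The product $p_mp_{m'}$ contributes $\varepsilon$ if $z+m$ is empty, and $-\varepsilon$ if $z+m'$ is occupied. The claim follows, and so $|w_\lambda|\le N-1$.

*Generic partitions and hooks of level greater than $t$.* The generic ones have degree at least $N$ by Lemma 4. The hooks have degree at least
$$b_{t+1}=N\frac{(n-t)(n-t-1)}{n(t+1)}.$$
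This is at least $N$ unless $(n,t)$ is $(4,1)$ or $(7,2)$. For $(4,1)$ there is no such hook. For $(7,2)$ the only one is $\eta_4$, of degree $20$. It has $\langle Q_0,s_{\eta_4}\rangle=-\frac12$, so $w_{\eta_4}\ge-17$. All these partitions are therefore slack.

*Two rows.* Let $t<s\le n/2$. Then $\langle Q_k,s_{(n-s,s)}\rangle$ is the coefficient of $q^s$ in
$$(1-q)Q_k(1,q)=(1-q^{k+1})\bigl(1+q^M+\tfrac12(q^m+q^{m'})\bigr).$$
It is nonnegative, because $k+1\le t$ and $m+k+1>n/2$.

*Two columns.* Applying the involution $s_\lambda\mapsto s_{\lambda'}$ shows that $\langle Q_k,s_{(n-s,s)'}\rangle$ is the coefficient of $q^s$ in
$$\tfrac12(-1)^M(1-q)\,e_k(1,q)\,(q^m+q^{m'}).$$
Here $e_k(1,q)$ equals $1,\ 1+q,\ q$ for $k=0,1,2$, and vanishes for $k>2$.

For even $n$, the only negative coefficients with $s\le n/2$ equal $-\frac12$, at $k=1$ and $s\in\{n/2-1,n/2\}$. For odd $n$, they equal $-\frac12$, at $k\in\{0,2\}$ and $s=(n-1)/2$.

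The corresponding degrees are at least $f_{\lfloor n/2\rfloor}$, the Catalan number of index $\lceil n/2\rceil$. This exceeds $f_2/2$ for even $n\ge4$, and exceeds $(f_1+f_3)/2=b_3/2$ for odd $n\ge5$. So these partitions are slack too. ∎

## 7. The range $2t\le n\le3t$

Here we use functions of the form (7). The next lemma handles all generic partitions at once.

**Lemma 6.** *Let $n\ge9$ and $t\ge3$. Every generic partition is slack for (7), provided that:*

*(a) $|x_{ij}|<b_{i+j+1}$ whenever $j\ge1$ and $i+j\le t-2$; also $|y|<b_{t-1}$, and $y=0$ unless $n\ge2t+3$.*

*(b) $0\le x_{i0}\le b_{\min(i+3,t)}$ for $i\le t-2$; also $x_{i0}<B_{i+2}$ whenever $2\le i\le t-2$ and $n-i$ is odd.*

*(c) $x_{a-1,0}-x_{00}<D_a$ whenever $3\le a\le t-1$ and $n-a$ is odd.*

*Proof.* We need only consider $\lambda=(i,i'\,|\,j,j')$ with $i,j\ge2$. Its level is $\ell=i'+j'+1+\min(i,j)$, and it is not an exception in Lemma 4.

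The sizes of $x_{ij'}$ and $x_{i'j}$ sum to $n$. So at most two entries in (9) are nonzero: the *inner* entry $x_{i'j'}$, and the *cross* entry, meaning whichever of $x_{ij'},x_{i'j}$ has smaller size. The cross entry has size at most $\ell$, and the inner entry has smaller size still.

Call an entry *harmful* if it contributes negatively to (9). Call the entries $x_{p0}$ with $p\le t-2$ *basic*.

If a harmful entry has size $t+1$, then $-w_\lambda<b_{t-1}+b_t=B_t\le d_\lambda$. We may therefore assume that harmful entries have size at most $t-1$.

Suppose both entries are harmful, and let $k$ be the size of the cross entry. The cross entry is not basic, since otherwise both entries would be nonnegative and would occur with opposite signs. So its absolute value is less than $b_k$.

The inner entry has absolute value at most $b_{k-1}$. If it is not basic, this follows from (a). If it is basic, then $j$ is odd and $k=i'+j+1\ge i'+4$, so it follows from (b). Hence $-w_\lambda<B_k\le d_\lambda$.

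If only one entry is harmful and it is not basic, (a) and Lemma 4 suffice. Finally, suppose the only harmful entry is a basic entry $x_{p0}$.

- If it is the inner entry, then $\ell\ge p+3$.
- If it is the cross entry and $i'=0$, then $j=n-p-2$ is even, and (c) shows that $\lambda$ is slack.
- If it is the cross entry and $i'\ge1$, then $j$ is even and $\ell=\min(p+i'+1,\,n-1-p)$. So either $\ell\ge p+3$, or else $i'=1$, $\ell=p+2$ and $n-p$ is odd.

In the first and third cases, (b) gives some $k\le\min(\ell,t)$ with $x_{p0}<B_k$. If $2k+2\le n$, Lemma 4 finishes the proof. Otherwise $k=t$ and $n\le2t+1$. Then
$$b_t-b_{t-1}\le \frac{b_{t-1}}t<\frac{t-1}{t+2}\,b_{t-1}\le b_{t-2},$$
so $x_{p0}\le b_t<B_{t-1}\le d_\lambda$. ∎

**Proposition 7.** *Suppose $2t\le n\le3t$, $n\ge10$, and $(n,t)\notin\{(11,4),(14,5),(17,6)\}$. Then there is a strict certificate.*

The proof occupies the rest of this section.

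### 7.1 Parameters

Let $K$ be the largest integer such that
$$K\le t-1,\qquad 2K+3\le n,\qquad n-K\text{ is odd},\qquad b_K>2b_{K-2}.$$
One of $3$ and $4$ qualifies, so $K\ge3$. The ratio
$$\frac{b_s}{b_{s-2}}=\frac{(n-s)(n-s+1)}{s(s-1)}$$
decreases in $s$. Hence
$$f_s>b_s/2\quad\text{and}\quad f_s>b_{s-2}\ge f_{s-2}\qquad(2\le s\le K).\tag{11}$$
Since $K+2$ does not qualify, $n\le3K+5$. Moreover, $K=3$ only for $n=10,12$.

Put $\gamma=f_K/2$, except that $\gamma=122$ when $n=12$. Put $g=n-1+\gamma$. Then
$$f_K/2\le\gamma<\min(f_K,f_{K+1}),\qquad g<b_K.\tag{12}$$
For $n=12$, this follows from $f_3=154$, $f_4=275$ and $b_3=165$. Otherwise it follows from $b_K+b_{K-2}>2(n-1)$ and
$$\frac{f_{K+1}}{f_K}=\frac{n-2K-1}{n-2K+1}\cdot\frac{n-K+1}{K+1}>\frac12.$$

For $2\le a\le t-1$ with $n-a$ odd, put
$$u_{a-1}=\max(0,\ f_{a+1}-f_2-D_a+1).$$
Let $E$ be the sum of these numbers.

**Claim.** *We have $u_{a-1}=0$ for $a\ge K$, and $E\le f_K/4$.*

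*Proof.* Since
$$\frac{D_a}{f_{a+1}}=\frac{(a^2-1)(n-a-1)}{(n-1)(n-2a-1)}>\frac{a^2-1}{n-a-1},$$
the inequality $u_{a-1}>0$ implies $a(a+1)<n$. As $K(K+1)\ge n$, the first assertion follows.

For the second, assume $E>0$, and take the largest $a$ with $u_{a-1}>0$.

Suppose $a\le K-4$. Then $n\ge2a+11$, $n>a(a+1)$, and $n-a$ is odd. Together these give $n\ge3a+9$, so
$$\frac{b_{a+4}}{b_{a+1}}\ge\frac{(2a+7)(2a+6)(2a+5)}{(a+2)(a+3)(a+4)}>8.$$
By telescoping and (11),
$$E<f_{a+1}+f_{a-1}+\dots\le b_{a+1}<f_{a+4}/4\le f_K/4.$$

Otherwise $a=K-2$, and $(K-2)(K-1)<n\le3K+5$. Only the following cases can occur.

| $n$ | 11 | 13 | 15 | 14 | 16 | 18 | 20 | 21 | 23 |
|---|---|---|---|---|---|---|---|---|---|
| $K$ | 4 | 4 | 4 | 5 | 5 | 5 | 5 | 6 | 6 |
| $E$ | 23 | 79 | 171 | 1 | 261 | 766 | 1616 | 743 | 3889 |
| $f_K$ | 165 | 429 | 910 | 1001 | 2548 | 5508 | 10659 | 33915 | 67298 |

In each case $4E\le f_K$. ∎

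Put $u_{K-2}=\gamma-E$, and let all other $u_i$ be zero. Thus
$$u_0=0,\qquad \sum_iu_i=\gamma,\qquad u_{K-2}\ge\gamma/2.$$
Also $0\le u_i<f_{i+2}$ for $i\le t-2$, and $\gamma+u_i<f_K$ for $i\le K-3$.

### 7.2 The main array

For $0\le i\le t-2$, set
$$x_{i0}=f_{i+2}-u_i,\qquad x_{i1}=-u_i.$$
For $i+j=K-1$ and $j\ge2$, set
$$x_{ij}=(-1)^j(\gamma+u_i).$$
Let all other entries vanish.

Conditions (a) and (b) of Lemma 6 follow from the bounds just stated. Condition (c) holds by the definition of $u_{a-1}$. So all generic partitions are slack.

*At most two rows.* By (8) and (10), $w_{(n)}=N-1$ and $w_{(n-s,s)}=-f_s$ for $1\le s\le t$. For $s>t$, the coefficient is $0$.

*Two columns.* We use (10). For $s=2$, the coefficient is $(-1)^{n-1}(f_2-x_{10})$. This exceeds $-f_2=-D_2$: for even $n$ because $x_{10}>0$, and for odd $n$ by the definition of $u_1$.

For $s=3$, its absolute value is $u_1<f_3$. For $s\ge4$, it is $-(\gamma+u_1)$ at $s=K$, is $-\gamma$ at $s=K+1$, and is zero otherwise. So all these partitions are slack.

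*Hooks.* The hook $(i\,|\,j)$ has $i+j=n-1$ and degree $b_i=b_j$. For $j\ge2$, formula (8) gives the following values.

| Range | $w_{(i\mid j)}$ |
|---|---|
| $2\le j<K$, $j$ even | positive |
| $3\le j<K$, $j$ odd | $-(n-1)$ |
| $j\ge K$ and $i\ge t-1$ | $\pm g$ |
| $i\le K-3$, $n-i$ even | $f_{i+2}-u_i-(n-1)$ |
| $i\le K-4$, $n-i$ odd | $n-1+2\gamma-f_{i+2}>0$ |
| $i=K-2$ | $g-f_K+2u_{K-2}>0$ |
| $K-1\le i\le t-2$, $n-i$ even | $b_{i+2}-g-b_i$ |
| $K\le i\le t-2$, $n-i$ odd | $g-b_{i+2}+b_i$ |

By (11), (12) and the bounds on the $u_i$, the hooks in every row except the last are slack. In the fourth row with $i=0$, we use $f_2>n-1$.

Suppose a hook in the last row is not slack, and put $s=i+2\ge5$. Then $b_s-2b_{s-2}\ge g$. If $n\le2s+2$, the inequality $b_s>2b_{s-2}$ forces $(n,s)=(12,5)$ or $(16,7)$. In these cases $b_s-2b_{s-2}$ is $132$ or $429$, whereas $g$ is $133$ or $1289$. So $n\ge2s+3$, and the maximality of $K$ forces $s=t$.

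We therefore have a strict certificate unless
$$n-t\text{ is odd},\qquad 2t+3\le n\le3t-1,\qquad K=t-2,\qquad \delta:=b_t-2b_{t-2}\ge g.\tag{13}$$

### 7.3 Repairing the last hook

Assume (13). Then either $t\ge7$ or $(n,t)=(15,6)$. We need three estimates.

**(I)** *We have $\delta\le b_{t-1}$, with equality only if $n=3t-1$.*

Indeed, $\delta-b_{t-1}=B_t-2B_{t-1}$.

**(II)** *We have $\delta<f_t$ and $\delta\le f_{t+1}$. If $n\ge2t+5$, then also $\delta\le f_{t+2}$.*

Put $z=n-2t+1$. Since $t(t-1)\ge2n$,
$$\frac\delta{f_t}=1-\frac{t(t-1)}{nz}\le1-\frac2z\le\frac{f_{t+1}}{f_t}.$$
Now put $\rho=b_t/b_{t-2}>2$. If $z\ge6$, then
$$\frac{f_{t+2}}{f_t}=\frac{z-4}{z}\cdot\frac{t(t-1)}{(t+1)(t+2)}\,\rho\ge\frac{5\rho}{28}>\frac{\rho-2}{\rho-1}=\frac\delta{f_t}.$$
The strict inequality holds because $5\rho^2-33\rho+56$ has no real root.

**(III)** *We have $f_{t-1}+\delta-g\le b_t-g<D_{t-2}$.*

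The first inequality says that $f_{t-1}\le2b_{t-2}$. For $t\ge7$, this follows from $b_{t-1}\le\frac73b_{t-2}$ and $b_{t-3}\ge\frac13b_{t-2}$. For $(15,6)$, it reads $1638\le2002$.

For $t\ge8$, the second inequality follows from
$$\frac{b_t}{b_{t-2}}\le4+\frac2{t-1}<(t-3)\frac{n-t+1}{n-t+2}<\frac{D_{t-2}}{b_{t-2}}.$$
For the remaining pairs $(15,6)$, $(18,7)$ and $(20,7)$, it reads $2534<2925$, $16677<24192$ and $45039.5<45696$.

Put $F=\delta-g\ge0$, and modify the array as follows:

- add $F$ to every $x_{ij}$ with $i+j=t-2$ and $j\ge1$;
- add $F$ to $x_{t-3,0}$;
- set $y=-F$.

By (I) and (III), the hypotheses of Lemma 6 still hold.

*Two rows.* The only changes are $-F$ at $s=t+1$ and $+F$ at $s=t+2$. By (II), these partitions remain slack. Here and below, indices $s>n/2$ are ignored.

*Hooks.* The sum $R_{t-3}$ increases by $F$. Each of $R_{t-2},R_{t-1},R_t,C_{t-1},C_t$ decreases by $F$. The other row and column sums are unchanged. Consequently:

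- the coefficients at $i=t-3$ and $i=t$ increase;
- the coefficients at $j=t-1,t$ have absolute value $|g-F|<b_{t-1}$;
- at $\eta_{t-1}$, the coefficient is $-b_{t-2}=-d_{\eta_{t-1}}$;
- at $\eta_t$, the coefficient is $-\delta\ge-d_{\eta_t}$, with equality only if $n=3t-1$.

A strict certificate permits all of these values.

*Two columns.* The changes at $s=t-1,t,t+1,t+2$ are $(-1)^{n}(F,-F,-F,F)$. By (II), all these partitions remain slack, except possibly at $s=t-1$ when $n$ is odd.

For odd $n$, we make one more adjustment. Put $\theta=b_{t-3}-(n-1)\ge0$. Add $\theta$ to $x_{0,t-3}$, subtract $\theta$ from $x_{0,t-2}$, and subtract $1$ from $x_{1,t-3}$. These entries become $\theta-\gamma$, $F-\theta$ and $F-1$, so Lemma 6 still applies.

Only five non-generic coefficients change, and all five partitions are now slack:

- the hook with $j=t-3$ has coefficient $1-b_{t-3}$;
- the hook with $j=t-2$ has coefficient $g-\theta>-b_{t-2}$;
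- the hook with $i=1$ has coefficient $f_3-u_1-n>-b_1$, since $f_3-u_1=\min(f_3,2f_2-1)>1$;
- the two-column partition with $s=t-1$ has coefficient $b_{t-3}-\delta+1>-f_{t-1}$, by (I);
- the two-column partition with $s=t$ has coefficient $F-\theta>-b_{t-2}>-f_t$.

This proves Proposition 7. ∎

## 8. The remaining pairs

For $(n,t)=(2,1)$ and $(3,1)$, the function $(n-1)p_n$ is a strict certificate.

For the other pairs not covered by Propositions 5 and 7, use (7) with
$$x_{i0}=f_{i+2}+x_{i1}\qquad(0\le i\le t-2)$$
and the following parameters.

| $(n,t)$ | $g$ | $y$ | Nonzero $x_{ij}$ with $j\ge1$, $i+j\le t-2$ |
|---|---|---|---|
| $(4,2),(5,2),(6,2),(6,3)$ | $n-1$ | $0$ | none |
| $(7,3)$ | $9$ | $0$ | $x_{01}=-3$ |
| $(8,3)$ | $14$ | $-7$ | none |
| $(8,4)$ | $12$ | $0$ | $x_{11}=-5$ |
| $(9,3)$ | $18$ | $-10$ | none |
| $(9,4)$ | $23$ | $0$ | $x_{01}=-5$, $x_{11}=-10$ |
| $(11,4)$ | $52$ | $-68$ | $x_{01}=25$, $x_{11}=1$ |
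| $(14,5)$ | $328$ | $-387$ | $x_{01}=70$, $x_{21}=2$, $x_{02}=250$, $x_{03}=300$ |
| $(17,6)$ | $1084$ | $-3284$ | $x_{01}=110$, $x_{11}=-200$, $x_{21}=600$, $x_{31}=1706$, $x_{12}=1600$, $x_{22}=700$, $x_{13}=2700$, $x_{04}=1000$ |

In each case $w_{(n)}=N-1$, and $w_{(n-s,s)}=-f_s$ for $1\le s\le t$. The only other negative two-row coefficient occurs at $s=t+1$. It equals $y>-f_{t+1}$, except for $(8,3)$, where it equals $2y=-f_4$.

For $n\ge9$, the arrays satisfy Lemma 6. Condition (c) is needed only for $(14,5)$ and $(17,6)$, where it reads $492<560$ and $5285<5355$.

For $n=6,7,8$, formula (9) shows that the generic coefficients are at least $0,-11,-34$, respectively. The generic degrees are at least $16,21,42$. So generic partitions are always slack.

The remaining coefficients, computed from (8) and (9), are listed below. They are to be compared with $-b_j$ and $-f_s$.

| $(n,t)$ | $w_{(n-j,1^j)}$ for $j=2,\dots,n-1$ | $w_{(n-s,s)'}$ for $s=2,\dots,\lfloor n/2\rfloor$ |
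|---|---|---|
| (4,2) | 3, −1 | −2 |
| (5,2) | 4, −4, −1 | 5 |
| (6,2) | 5, −5, 5, 4 | −9, 0 |
| (6,3) | 5, −5, 0, 4 | −4, 0 |
| (7,3) | 9, −9, 9, 5, 1 | −3, −3 |
| (8,3) | 7, −7, 21, −21, −7, −1 | 8, 0, −14 |
| (8,4) | 12, −12, 12, 2, −6, 8 | 3, −5, 0 |
| (9,3) | 8, −8, 18, −28, 28, 20, 1 | −21, 0, 10 |
| (9,4) | 23, −23, 23, −23, −19, 5, 6 | −16, 5, 0 |
| (11,4) | −16, 16, −16, −52, 120, −120, −45, −8, 26 | −42, 24, 0, 68 |
| (14,5) | 191, −241, −59, 59, 328, −328, 715, −715, −286, −74, 442, 52 | 126, −70, −250, −300, −387, 387 |
| (17,6) | 100, −500, −1200, 2200, −2200, −1084, 1084, −1084, 4368, −4368, −1820, 2852, 768, 76, 3029 | −115, 310, −1600, −2700, 1000, 3284, −3284 |

Every function in the table is a certificate. By Proposition 2, the inequality in Theorem 1 now holds for all $n$ and $t$.

These certificates are strict except for $(4,2)$, $(5,2)$, $(6,2)$ and $(8,3)$. The first two pairs are the exceptions in Theorem 1. By Propositions 2 and 3, only the last two need further argument.

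### The pair $(8,3)$

Strictness fails only at $(1^8)$ and $(2^4)$. Consider the $3$-free function
$$W'=7p_2^4+48p_7p_1.$$
It records the cycle types of the nonidentity elements of $\mathrm{AGL}(1,8)$. Therefore
$$d_\lambda+\langle W',s_\lambda\rangle=\sum_{\sigma\in\mathrm{AGL}(1,8)}\chi^\lambda(\sigma)\ge0.$$
This sum equals $56$ for $\lambda=(8)$, $(1^8)$ and $(2^4)$. So $(W+W')/2$ is a strict certificate.

### The pair $(6,2)$

Let $\mathcal A\subseteq S_6$ be $2$-set-intersecting of size $48$. By Proposition 2, $\varphi$ is supported on $(6)$, $(5,1)$, $(4,2)$ and $(2,2,1,1)$. Since $\varphi_{(1^6)}=0$, exactly $24$ members of $\mathcal A$ are even.

Evaluating $\Phi$ at a $6$-cycle gives $\varphi_{(5,1)}=1$. Hence $\Phi=3$ on $3$-cycles. Join $\sigma,\tau\in\mathcal A$ when $\sigma^{-1}\tau$ is a $3$-cycle. By (1), this graph has average degree $8$.

Fix $\sigma\in\mathcal A$, and consider the $3$-cycles $c$ with $\sigma c\in\mathcal A$. Their supports pairwise share at least two points, because cycle types $(3,3)$ and $(5,1)$ are $2$-free. So the supports either lie in one $4$-set or contain a common pair. In either case there are at most four supports. It follows that every degree is exactly $8$, and that $\sigma c\in\mathcal A$ implies $\sigma c^{-1}\in\mathcal A$.

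If the supports lie in a $4$-set, the eight $3$-cycles generate the alternating group on that set. We show that in both cases the component of $\sigma$ can be identified exactly. Translate so that $\sigma=1$. Whenever $c=(i\,j\,k)$ and $c'=(i\,j\,l)$ belong to $\mathcal A$, they are adjacent. Hence $\mathcal A$ also contains
$$c\,(c^{-1}c')^{-1}=(i\,j)(k\,l).$$
So in the first case $\mathcal A$ contains the alternating group on the $4$-set. In the second case, with common pair $\{i,j\}$, it contains all $15$ products of $(i\,j)$ with a transposition. Both sets induce connected $8$-regular graphs, so they are whole components.

Every component thus has $12$ or $15$ vertices, and the $24$ even members must form two components of size $12$. After translation and relabelling, $\mathcal A$ contains the alternating group $A_4$ on $[4]$.

Suppose $\tau\in\mathcal A$ does not preserve $\{5,6\}$. Every element of $A_4\tau$ must fix a $2$-set. Delete $5$ and $6$ from the cycle notation of $\pi\tau$, for $\pi\in A_4$. As $\pi$ varies, the result ranges over all permutations of $[4]$ of one parity. The points of $[4]$ after which the deleted symbols are reinserted do not depend on $\pi$.

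Let $\tau$ be even. If it fixes $5$ or $6$, choose the reduced permutation to be a $4$-cycle. Otherwise, choose it to be a $3$-cycle whose fixed point has nothing inserted after it. In both cases $\pi\tau$ has type $(5,1)$, a contradiction. So the even members of $\mathcal A$ are exactly the $24$ even permutations preserving $\{5,6\}$.

Let $\tau$ be odd. Its product with any of these $24$ permutations must fix a $2$-set. Multiplying on the left by $(1\,2)(5\,6)$ if necessary, we may assume that $\tau$ fixes neither $5$ nor $6$. The reduced permutation can then be chosen to be a $4$-cycle, making $\pi\tau$ a $6$-cycle. This is again a contradiction.

Thus $\mathcal A$ is the stabilizer of $\{5,6\}$, and the proof of Theorem 1 is complete. ∎
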